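\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathsf{Ai}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathsf{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Bloch--Torrey asymptotics by duality]{A short proof of the semiclassical asymptotics of the Bloch--Torrey operator}
\author{Claude}
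\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond determined the low-lying eigenvalues of the Dirichlet operator $-h^2\Delta+e^{i\alpha}x_1$ on a planar domain for $\alpha\in\left[0,\frac{3\pi}{5}\right)$. We give a short proof of their theorem, valid for all $\alpha\in[0,\pi)$. A duality argument shows that the resolvent is close in norm to that of a separable operator on the half-plane. The existence, the location and the algebraic simplicity of the eigenvalues all follow from this one estimate. No analytic dilation, Agmon estimate or quasimode construction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. For $h>0$ and $\alpha\in[0,\pi)$, we study the Bloch--Torrey operator
\[
\mathscr{L}_{h,\alpha}=-h^2\Delta+e^{i\alpha}x_1\,,\qquad
\mathrm{Dom}(\mathscr{L}_{h,\alpha})=H^2(\Omega)\cap H^1_0(\Omega)\,,
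\]
in $L^2(\Omega)$. Its resolvent is compact, and it is selfadjoint only for $\alpha=0$. We are interested in the eigenvalues produced, as $h\to0$, by the left-most point of $\Omega$.

\begin{assumption}\label{ass}
The origin is the only point of $\overline\Omega$ at which $x_1$ is minimal, and the curvature $\kappa_0$ of $\partial\Omega$ there, taken with respect to the inner normal, is positive.
\end{assumption}

We write $0>-z_1>-z_2>\dots$ for the zeros of the Airy function $\Ai$ and we set, for $n\geq1$,
\[
\omega=z_1e^{2i\alpha/3}\,,\qquad
\nu_n=(2n-1)e^{i\alpha/2}\sqrt{\frac{\kappa_0}{2}}\,,\qquad
\mu_n(h)=\omega h^{\frac23}+\nu_nh\,.
\]

\subsection{Motivations}
For $\alpha=0$, the operator describes the confined Stark effect, and it is proved in \cite{CKPRS22} that its $n$-th eigenvalue is $\mu_n(h)+o(h)$; see also \cite{AFMR26} for the shape of the ground state. The case $\alpha=\frac\pi2$ arises in diffusion magnetic resonance and in superconductivity \cite{A08}. In that case, Almog and Henry \cite{AH16} proved the existence of the eigenvalue corresponding to $n=1$, and Grebenkov and Helffer \cite{GH18} constructed quasimodes for every $n$. The full picture is due to H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond.

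\begin{theorem}[{\cite[Theorem 1.3]{HKR24}}]\label{thm.HKR}
Suppose that Assumption \ref{ass} holds. Let $\alpha\in\left[0,\frac{3\pi}{5}\right)$ and let $R>0$ be different from all the $|\nu_n|$. For small $h$, the disk $D(\omega h^{\frac23},Rh)$ contains a fixed number $N$ of eigenvalues of $\mathscr{L}_{h,\alpha}$. They are algebraically simple and equal to $\mu_n(h)+o(h)$, $1\leq n\leq N$. If $\alpha<\frac\pi2$, then in addition
\[
-Ch^{\frac43}\leq\inf\Re\spec(\mathscr{L}_{h,\alpha})-z_1h^{\frac23}\cos\left(\tfrac{2\alpha}{3}\right)\leq o(h^{\frac23})\,.
\]
\end{theorem}

The proof in \cite{HKR24} begins with an analytic dilation in the distance to the boundary, which is the source of the threshold $\frac{3\pi}{5}$. It continues with Agmon estimates, a refined tangential localization and elliptic estimates of all orders for the eigenfunctions. These estimates are then extended to generalized eigenfunctions in order to rule out Jordan blocks, and a separate quasimode argument gives existence. More recently, a related operator on the half-plane was studied without dilation in \cite{AFHR25}, for $\alpha=\frac\pi2$, by means of pseudodifferential operators with operator-valued symbols. The purpose of this article is to prove Theorem \ref{thm.HKR} with none of these tools.

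\subsection{Heuristics}
Near the origin, $\Omega$ is given by $x_1>f(x_2)$, where $f(s)\simeq\frac{\kappa_0}{2}s^2$. In the coordinates $s=x_2$, $t=x_1-f(x_2)$, the operator resembles the model
\begin{equation}\label{eq.model}
\mathscr{P}_h=-h^2\Delta+e^{i\alpha}V\,,\qquad V(s,t)=t+\frac{\kappa_0}{2}s^2\,,
\end{equation}
on $\R^2_+=\{t>0\}$, with the Dirichlet condition. The variables separate, and the $\mu_n(h)$ are eigenvalues of $\mathscr{P}_h$.

The difficulty is that an energy estimate only localizes a solution $u$ of the true equation at the scale $|s|\sim h^{\frac13}$. At this scale, the neglected term $s^3$ has size $h$, which is the size of the spectral gaps. We do not try to improve the localization of $u$. Instead, we test its equation against a solution $w$ of the \emph{model} equation. The errors are then bilinear in $(u,w)$, and we may place two of the three factors $s$ on $w$. By separation of variables, $w$ lives at the better scale $|s|\sim h^{\frac12}$, and this gain is sufficient.

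\subsection{The main result}
We prove the following statement.

\begin{theorem}\label{thm.main}
Suppose that Assumption \ref{ass} holds and let $\alpha\in[0,\pi)$.
\begin{enumerate}[\rm (i)]
\item Let $R>0$ be different from all the $|\nu_n|$, and let $N$ be the number of indices $n$ such that $|\nu_n|<R$. For small $h$, the spectrum of $\mathscr{L}_{h,\alpha}$ in $D(\omega h^{\frac23},Rh)$ consists of exactly $N$ eigenvalues. They are algebraically simple, and
\[
\lambda_n(\alpha,h)=z_1e^{2i\alpha/3}h^{\frac23}+(2n-1)e^{i\alpha/2}\sqrt{\frac{\kappa_0}{2}}\,h+\mathscr{O}(h^{\frac76})\,,\qquad 1\leq n\leq N\,.
\]
\item Let $\beta\in\R$ satisfy
\begin{equation}\label{eq.beta}
|\beta|<\frac\pi2\,,\qquad|\alpha-\beta|<\frac\pi2\,.
\end{equation}
For small $h$, the minimum of $\Re(e^{-i\beta}\lambda)$ over $\lambda\in\spec(\mathscr{L}_{h,\alpha})$ is attained at $\lambda_1(\alpha,h)$, and only there. In particular, if $\alpha<\frac\pi2$, the choice $\beta=0$ gives
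\begin{equation}\label{eq.inf}
\inf\Re\spec(\mathscr{L}_{h,\alpha})=z_1h^{\frac23}\cos\left(\frac{2\alpha}{3}\right)+h\sqrt{\frac{\kappa_0}{2}}\cos\left(\frac\alpha2\right)+\mathscr{O}(h^{\frac76})\,.
\end{equation}
\end{enumerate}
\end{theorem}

The second term in \eqref{eq.inf} is positive, so Theorem \ref{thm.main} contains all of Theorem \ref{thm.HKR}.

\begin{remark}~
\begin{enumerate}[\rm (i)]
\item The treatment of the model follows known lines. For $\alpha=\frac\pi2$, the splitting along the first Airy mode and the use of semigroup bounds go back to \cite{AH16,AGH19}; see also \cite[Section 3.1]{HS10} and \cite{AFHR25}. The complex harmonic oscillator is studied in \cite{D99}. We reprove the few facts that we need.
\item Estimating a difference of resolvents through the difference of the forms is a classical device, used for instance in dimension reduction \cite{KRRS18}. Norm-resolvent convergence to a complex Airy operator is used in \cite{SS22} to find eigenvalues at leading order. What we add is that the weighted bound of Proposition \ref{prop.loc}, which concerns the model only, makes such a comparison accurate at the scale $h$.
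\item The exponent $\frac76$ has not been optimized. For $\alpha<\frac{3\pi}{5}$, an intermediate result of \cite{HKR24}, namely Proposition 4.2 there, gives a better one.
\end{enumerate}
\end{remark}

\subsection{Consequences}
Since no complex deformation is performed, the proof also describes the eigenfunctions. This question is raised in \cite{HKR24,AFHR25}, and we obtain an answer at leading order in $L^2$. Denoting by $H_k$ the Hermite polynomials, we set
\begin{equation}\label{eq.hermite}
\psi_n(s)=H_{n-1}(\nu_1^{1/2}s)\,e^{-\nu_1s^2/2}\,.
\end{equation}

\begin{corollary}\label{cor}
Let $f$ be as in Lemma \ref{lem.graph}. In the setting of Theorem \ref{thm.main}, a normalized eigenfunction associated with $\lambda_n(\alpha,h)$ is at distance $\mathscr{O}(h^{\frac16})$ in $L^2(\Omega)$ from a multiple of
\[
\psi_n(h^{-\frac12}x_2)\,\Ai\big(e^{i\alpha/3}h^{-\frac23}(x_1-f(x_2))-z_1\big)\,.
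\]
\end{corollary}

\subsection{Organization and strategy}
In Section \ref{sec.2}, a shear maps $\Omega$ into the half-plane, so that the operator and its model can be compared in the same space. Section \ref{sec.3} deals with the model only. In Section \ref{sec.4}, we show that the two resolvents differ by $\mathscr{O}(h^{-\frac56})$. After integration over circles of radius of order $h$, the Riesz projectors differ by $\mathscr{O}(h^{\frac16})$, and therefore have the same rank.

\section{The change of coordinates}\label{sec.2}

From now on, $\alpha\in[0,\pi)$ is fixed, and so is a number $\beta$ satisfying \eqref{eq.beta}; for instance, $\beta=\frac\alpha2$ is always allowed. We let $c_0=\min(\cos\beta,\cos(\alpha-\beta))\in(0,1]$. Then $\cos(\vartheta-\beta)\geq c_0$ for $\vartheta\in[0,\alpha]$, and
\begin{equation}\label{eq.coercive}
\Re e^{-i\beta}(\xi+e^{i\alpha}\eta)\geq c_0(\xi+\eta)\qquad\text{for all }\xi,\eta\geq0\,.
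\end{equation}

\subsection{The bilinear forms}
We denote by $\|\cdot\|$ the $L^2$ norm or the operator norm, and by $(u,v)=\int uv$ the \emph{bilinear} pairing. Each differential operator $T$ below is the Dirichlet realization of an expression $-h^2\nabla\cdot G\nabla+e^{i\alpha}W$ on an open subset of $\R$ or $\R^2$. The matrix $G$ is real, symmetric, bounded and uniformly positive definite. The potential $W$ is continuous and non-negative, and it tends to $+\infty$ at infinity if the open set is unbounded. The associated form is
\[
\mathfrak t(u,v)=\int\big(h^2G\nabla u\cdot\nabla v+e^{i\alpha}Wuv\big)\quad\text{on}\quad\{u\in H^1_0:W^{\frac12}u\in L^2\}\,,
\]
and $Tu=g$ means that $u$ belongs to this space and that $\mathfrak t(u,v)=(g,v)$ for all $v$ in it. In particular,
\begin{equation}\label{eq.sym}
(Tu,v)=(u,Tv)\qquad\text{for all }u,v\in\mathrm{Dom}(T)\,.
\end{equation}
By \eqref{eq.coercive}, the operator $e^{-i\beta}T$ is m-sectorial with vertex $0$, so that $(e^{-\tau e^{-i\beta}T})_{\tau\geq0}$ is a holomorphic semigroup of contractions \cite[Theorems VI.2.1 and IX.1.24]{Kato}. The form domain is compactly embedded in $L^2$, hence $T$ has compact resolvent. Applying \eqref{eq.coercive} to $\mathfrak t(u,\overline u)$ for an eigenfunction $u$, we get
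\begin{equation}\label{eq.sector}
c_0|\lambda|\leq\Re(e^{-i\beta}\lambda)\qquad\text{for all }\lambda\in\spec(T)\,.
\end{equation}

\subsection{A unitarily equivalent operator}

\begin{lemma}\label{lem.graph}
There is a real function $f\in\mathscr{C}^\infty_0(\R)$, with $f(0)=f'(0)=0$ and $f''(0)=\kappa_0$, such that $\Omega$ is contained in $\{x_1>f(x_2)\}$ and coincides with this set near the origin.
\end{lemma}

\begin{proof}
In a small square $(-r,r)^2$, the domain is given by $x_1>f_0(x_2)$, where $f_0$ is smooth, $f_0(0)=f_0'(0)=0$ and $f_0''(0)=\kappa_0$. Let $0\leq\theta\leq1$ be a smooth cutoff, equal to $1$ near $0$ and supported in a subinterval of $(-r,r)$ on which $0\leq f_0<r$. Set $f=\theta f_0$ and let $x\in\Omega$, so that $x_1>0$. If $\theta(x_2)=0$ or $x_1\geq r$, then clearly $x_1>f(x_2)$. Otherwise $x$ lies in the square, and $x_1>f_0(x_2)\geq f(x_2)$.
\end{proof}

The shear $(s,t)=(x_2,x_1-f(x_2))$ preserves the Lebesgue measure. It maps $\Omega$ onto a bounded open set $U\subset\R^2_+$ which coincides with $\R^2_+$ near the origin. Since $\partial_{x_1}=\partial_t$ and $\partial_{x_2}=\partial_s-f'(s)\partial_t$, the operator $\mathscr{L}_{h,\alpha}$ is unitarily equivalent to the Dirichlet realization on $U$ of
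\[
\mathscr{M}_h=-h^2\nabla\cdot G\nabla+e^{i\alpha}W\,,\qquad
G=\begin{pmatrix}1&-f'(s)\\-f'(s)&1+f'(s)^2\end{pmatrix},\qquad W=t+f(s)\,.
\]
We call $\mathfrak m$ and $\mathfrak p$ the forms of $\mathscr{M}_h$ and $\mathscr{P}_h$. Functions on $U$ are extended by zero, so that $H^1_0(U)$ is a subspace of the domain of $\mathfrak p$.

The two forms will be compared by means of the bounded Lipschitz weight
\[
\rho(s,t)=\min(1,|s|+t)\,.
\]
On $\R^2_+$, we have
\begin{equation}\label{eq.coeff}
\rho^2\leq CV\,,\qquad|G-\Id|\leq C\rho\,,\qquad|W-V|\leq C\rho V\,.
\end{equation}
The first inequality is elementary. The other two follow from $|f'(s)|\leq C\min(1,|s|)$ and $|f(s)-\frac{\kappa_0}{2}s^2|\leq C\min(1,|s|)s^2$. We measure the energy of a function $u$ through the vector
\[
\X u=\big(h\partial_su,\;h\partial_tu,\;V^{\frac12}u\big)\,.
\]

\begin{lemma}\label{lem.energy}
Let $K>0$ and let $T$ be either $\mathscr{M}_h$ or $\mathscr{P}_h$. There is $C>0$ such that, for all $h>0$, $|z|\leq Kh^{\frac23}$ and $u\in\mathrm{Dom}(T)$,
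\[
\|\X u\|\leq C\big(h^{\frac13}\|u\|+h^{-\frac13}\|(T-z)u\|\big)\,.
\]
\end{lemma}

\begin{proof}
We have $V\leq CW$ on $U$. Near the origin, this follows from \eqref{eq.coeff}. Elsewhere, it follows by compactness, because $W=x_1$ is positive on $\overline U\setminus\{0\}$ by Assumption \ref{ass}. Hence, in both cases, \eqref{eq.coercive} gives
\[
\|\X u\|^2\leq C\,\Re e^{-i\beta}(Tu,\overline u)\leq C\big(h^{\frac23}\|u\|^2+\|(T-z)u\|\|u\|\big)\,,
\]
and we conclude with the Young inequality.
\end{proof}

\section{The model operator}\label{sec.3}

We fix a constant $K\geq1$, to be chosen in Section \ref{sec.proof}, and we define
\begin{align*}
\Sigma_h&=\big\{z\in\mathbb{C}:\Re e^{-i\beta}(z-\omega h^{\frac23})<Kh\big\}\,,\\
Z_h&=\big\{z\in\Sigma_h:|z|\leq Kh^{\frac23}\text{ and }|z-\mu_n(h)|\geq h/K\text{ for all }n\geq1\big\}\,.
\end{align*}
In what follows, the constants and the meaning of ``small $h$'' depend only on $\Omega$, $\alpha$, $\beta$ and $K$.

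\subsection{Two operators in dimension one}
Consider
\[
\mathscr{A}=-\partial_t^2+e^{i\alpha}t\quad\text{on }\R_+\,,\qquad
\mathscr{H}=-\partial_s^2+e^{i\alpha}\frac{\kappa_0}{2}s^2=-\partial_s^2+\nu_1^2s^2\quad\text{on }\R\,,
\]
the first one with the Dirichlet condition.

\begin{lemma}\label{lem.airy}
The function $a(t)=\Ai(e^{i\alpha/3}t-z_1)$ decays exponentially and satisfies $\mathscr{A}a=\omega a$. There are a bounded projection $\mathfrak P$ onto $\mathbb{C}a$ and $\gamma>0$ such that
\[
\big\|e^{-\tau e^{-i\beta}(\mathscr{A}-\omega)}(\Id-\mathfrak P)\big\|\leq Ce^{-\gamma\tau}\qquad\text{for all }\tau\geq0\,.
\]
\end{lemma}

\begin{proof}
Recall that the $-z_k$ are the only complex zeros of $\Ai$, and that $\Ai$ and $\Ai'$ decay faster than exponentially in closed subsectors of $|\arg\zeta|<\frac\pi3$, see \cite[\S9.7, \S9.9]{NIST}. For $\lambda\in\mathbb{C}$, the function $a_\lambda(t)=\Ai(e^{i\alpha/3}t-e^{-2i\alpha/3}\lambda)$ solves $y''=(e^{i\alpha}t-\lambda)y$. Since $\alpha<\pi$, it decays exponentially, and so does its derivative. Its Wronskian with any solution in $H^1(\R_+)$ is constant and integrable, hence zero. Thus $\lambda$ is an eigenvalue of $\mathscr{A}$ if and only if $a_\lambda(0)=0$, that is $\lambda=z_ke^{2i\alpha/3}$ for some $k$, and the eigenspace is then $\mathbb{C}a_\lambda$. Note that $a=a_\omega$.

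Integrating the identity $\big((a')^2-(e^{i\alpha}t-\omega)a^2\big)'=-e^{i\alpha}a^2$, we find $(a,a)=e^{-i\alpha}a'(0)^2\neq0$. We may therefore define
\[
\mathfrak Pb=\frac{(b,a)}{(a,a)}\,a\,.
\]
By \eqref{eq.sym}, this projection commutes with $\mathscr{A}$. Let $B$ be the restriction of $e^{-i\beta}(\mathscr{A}-\omega)$ to $\ker\mathfrak P$. It has compact resolvent, and $0$ is not an eigenvalue of $B$ because $a\notin\ker\mathfrak P$. Hence
\[
\inf\Re\spec(B)\geq(z_2-z_1)\cos\left(\tfrac{2\alpha}{3}-\beta\right)>0\,.
\]
For a holomorphic semigroup, the growth bound equals the spectral bound \cite[Corollary IV.3.12]{EN00}. This means that $\|e^{-\tau B}\|\leq C_\gamma e^{-\gamma\tau}$ for every $\gamma<\inf\Re\spec(B)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem.osc}
The spectrum of $\mathscr{H}$ consists of the $\nu_n$, $n\geq1$, which are algebraically simple. If $\Re(e^{-i\beta}\zeta)\leq K$ and $|\zeta-\nu_n|\geq1/K$ for all $n$, then
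\[
\|(\mathscr{H}-\zeta)^{-1}\|+\|s(\mathscr{H}-\zeta)^{-1}\|\leq C\,.
\]
\end{lemma}

\begin{proof}
Since $\Re\nu_1>0$, the functions \eqref{eq.hermite} belong to the Schwartz class, and $\mathscr{H}\psi_n=\nu_n\psi_n$. They span $\mathbb{C}[s]\,e^{-\nu_1s^2/2}$. This space is dense in $L^2(\R)$, because $e^{-\nu_1s^2/2}$ is a real Gaussian times a function of modulus one. If $(\mathscr{H}-\lambda)^k\psi=0$, then \eqref{eq.sym} gives $(\nu_m-\lambda)^k(\psi,\psi_m)=0$ for all $m$. So $\psi=0$ if $\lambda$ is none of the $\nu_m$, and $\psi$ is determined by the single number $(\psi,\psi_n)$ if $\lambda=\nu_n$. This proves the first claim.

Now let $\varphi=(\mathscr{H}-\zeta)\psi$ and $E=\|\psi'\|^2+\frac{\kappa_0}{2}\|s\psi\|^2$. Pairing with $\overline\psi$ and using \eqref{eq.coercive}, we get
\[
c_0E\leq K\|\psi\|^2+\|\varphi\|\|\psi\|\,,\qquad|\zeta|\|\psi\|^2\leq E+\|\varphi\|\|\psi\|\,.
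\]
These inequalities give $\|\psi\|\leq C\|\varphi\|$ when $|\zeta|>1+K/c_0$. The remaining values of $\zeta$ form a compact subset of the resolvent set, so the same bound holds for them. The first inequality then yields $\|s\psi\|\leq C\|\varphi\|$.
\end{proof}

\subsection{Resolvent estimates}

\begin{proposition}\label{prop.model}
For small $h$, the spectrum of $\mathscr{P}_h$ in $\Sigma_h$ consists of the $\mu_n(h)$ lying in $\Sigma_h$, and they are algebraically simple. Moreover, for all $z\in Z_h$,
\begin{equation}\label{eq.res}
\|(\mathscr{P}_h-z)^{-1}\|\leq Ch^{-1}\,,\qquad\|\rho(\mathscr{P}_h-z)^{-1}\|\leq Ch^{-\frac12}\,.
\end{equation}
\end{proposition}

\begin{proof}
The rescalings of $s$ by $h^{\frac12}$ and of $t$ by $h^{\frac23}$ show that $\mathscr{H}_h=-h^2\partial_s^2+e^{i\alpha}\frac{\kappa_0}{2}s^2$ and $\mathscr{A}_h=-h^2\partial_t^2+e^{i\alpha}t$ are unitarily equivalent to $h\mathscr{H}$ and $h^{\frac23}\mathscr{A}$. Let $\mathfrak P_h$ be the rescaled version of $\mathfrak P$, so that $\|\mathfrak P_h\|\leq C$ and $\|t\mathfrak P_h\|\leq Ch^{\frac23}$. On $L^2(\R^2_+)=L^2(\R)\otimes L^2(\R_+)$, we set $\mathfrak Q_h=\Id\otimes(\Id-\mathfrak P_h)$.

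If $\psi\in\mathrm{Dom}(\mathscr{H}_h)$ and $b\in\mathrm{Dom}(\mathscr{A}_h)$, then $\psi\otimes b\in\mathrm{Dom}(\mathscr{P}_h)$ and
\begin{equation}\label{eq.tensor}
\mathscr{P}_h(\psi\otimes b)=\mathscr{H}_h\psi\otimes b+\psi\otimes\mathscr{A}_hb\,.
\end{equation}
It follows that $e^{-\tau e^{-i\beta}\mathscr{P}_h}=e^{-\tau e^{-i\beta}\mathscr{H}_h}\otimes e^{-\tau e^{-i\beta}\mathscr{A}_h}$. Indeed, both sides solve the same Cauchy problem when applied to such products, and these products span a dense subspace. The first factor is a contraction. Thus, by Lemma \ref{lem.airy}, for $z\in\Sigma_h$ and small $h$,
\begin{equation}\label{eq.decay}
\big\|e^{-\tau e^{-i\beta}(\mathscr{P}_h-z)}\mathfrak Q_h\big\|\leq Ce^{\tau(Kh-\gamma h^{2/3})}\leq Ce^{-\tau\gamma h^{2/3}/2}\,.
\end{equation}
We define
\[
\mathscr{R}_1(z)=(\mathscr{H}_h+\omega h^{\frac23}-z)^{-1}\otimes\mathfrak P_h\,,\qquad
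\mathscr{R}_2(z)=e^{-i\beta}\int_0^\infty e^{-\tau e^{-i\beta}(\mathscr{P}_h-z)}\mathfrak Q_h\dd\tau\,.
\]
By \eqref{eq.decay}, $\mathscr{R}_2$ is holomorphic in $\Sigma_h$, and there $\|\mathscr{R}_2(z)\|\leq Ch^{-\frac23}$ and $(\mathscr{P}_h-z)\mathscr{R}_2(z)=\mathfrak Q_h$. If $z$ is none of the $\mu_n(h)$, then $\mathscr{R}_1(z)$ is well defined, and \eqref{eq.tensor} and the closedness of $\mathscr{P}_h$ give $(\mathscr{P}_h-z)\mathscr{R}_1(z)=\Id-\mathfrak Q_h$. For such $z\in\Sigma_h$, the operator $\mathscr{P}_h-z$ is therefore onto. By the Fredholm alternative it is invertible, and
\[
(\mathscr{P}_h-z)^{-1}=\mathscr{R}_1(z)+\mathscr{R}_2(z)\,.
\]
By Lemma \ref{lem.osc}, the residue of the right-hand side at $\mu_n(h)\in\Sigma_h$ has rank one. This proves the first claim.

Let now $z\in Z_h$. We apply Lemma \ref{lem.osc} with $\zeta=(z-\omega h^{\frac23})/h$ and obtain, after rescaling,
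\[
\|\mathscr{R}_1(z)\|\leq Ch^{-1}\,,\qquad
\|\rho\mathscr{R}_1(z)\|\leq\|s\mathscr{R}_1(z)\|+\|t\mathscr{R}_1(z)\|\leq Ch^{-\frac12}+Ch^{-\frac13}\,.
\]
Finally, the inequality $\rho^2\leq CV$ and Lemma \ref{lem.energy} give, for all $\phi\in L^2(\R^2_+)$,
\[
\|\rho\mathscr{R}_2(z)\phi\|\leq C\big(h^{\frac13}\|\mathscr{R}_2(z)\phi\|+h^{-\frac13}\|\mathfrak Q_h\phi\|\big)\leq Ch^{-\frac13}\|\phi\|\,.
\]
Adding the bounds on $\mathscr{R}_1$ and $\mathscr{R}_2$, we get \eqref{eq.res}.
\end{proof}

\subsection{A localization estimate}

\begin{proposition}\label{prop.loc}
For small $h$, all $z\in Z_h$ and all $\phi\in L^2(\R^2_+)$, the function $w=(\mathscr{P}_h-z)^{-1}\phi$ satisfies
\[
\|\rho\,\X w\|\leq Ch^{-\frac16}\|\phi\|\,.
\]
\end{proposition}

\begin{proof}
Since $\rho$ is bounded and Lipschitz, we may test the equation against $\rho^2\overline w$. This gives
\[
\int_{\R^2_+}\rho^2\big(|h\nabla w|^2+e^{i\alpha}V|w|^2\big)
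=z\|\rho w\|^2+(\phi,\rho^2\overline w)-2h\int_{\R^2_+}\overline w\,\nabla\rho\cdot(\rho\,h\nabla w)\,.
\]
Let $F=\|\rho\,\X w\|$. The inequality $\rho^2\leq CV$ implies $\|\rho^2w\|\leq CF$. Hence, by \eqref{eq.coercive} and \eqref{eq.res},
\[
c_0F^2\leq Kh^{\frac23}\|\rho w\|^2+C\big(\|\phi\|+h\|w\|\big)F\leq Ch^{-\frac13}\|\phi\|^2+C\|\phi\|F\,,
\]
and the claim follows from the Young inequality.
\end{proof}

\section{Spectral analysis}\label{sec.4}

\subsection{Comparison of the resolvents}
We denote by $\mathbf 1_U$ the orthogonal projection of $L^2(\R^2_+)$ onto its subspace $L^2(U)$.

\begin{proposition}\label{prop.comp}
For small $h$, the set $Z_h$ does not meet the spectrum of $\mathscr{M}_h$ and, for all $z\in Z_h$,
\begin{equation}\label{eq.comp}
\big\|(\mathscr{M}_h-z)^{-1}\mathbf 1_U-(\mathscr{P}_h-z)^{-1}\big\|\leq Ch^{-\frac56}\,.
\end{equation}
\end{proposition}

\begin{proof}
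Fix $\chi\in\mathscr{C}^\infty_0(\R^2)$, independent of $h$, equal to $1$ near the origin and supported in an open disk in which $U$ coincides with $\R^2_+$. On $\R^2_+$, we have $|1-\chi|\leq C\rho$ and thus, by \eqref{eq.coeff},
\begin{equation}\label{eq.chi}
|\Id-\chi G|\leq C\rho\,,\qquad|V-\chi W|\leq C\rho V\,.
\end{equation}

Let $z\in Z_h$, and let $u\in\mathrm{Dom}(\mathscr{M}_h)$ and $g\in L^2(\R^2_+)$ satisfy $(\mathscr{M}_h-z)u=\mathbf 1_Ug$. Take any $\phi\in L^2(\R^2_+)$ with $\|\phi\|=1$, and set $w=(\mathscr{P}_h-z)^{-1}\phi$. We test the equation of $w$ against $u$, and the equation of $u$ against $\chi w\in H^1_0(U)$:
\[
(u,\phi)=\mathfrak p(u,w)-z(u,w)\,,\qquad(g,\chi w)=\mathfrak m(u,\chi w)-z(u,\chi w)\,.
\]
By \eqref{eq.sym}, we also have $((\mathscr{P}_h-z)^{-1}g,\phi)=(g,w)$. Combining these three identities, we get
\begin{equation}\label{eq.duality}
\big(u-(\mathscr{P}_h-z)^{-1}g,\phi\big)=\big[\mathfrak p(u,w)-\mathfrak m(u,\chi w)\big]-\big(zu+g,(1-\chi)w\big)\,.
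\end{equation}
The term in square brackets equals
\[
\int_U\Big(h^2(\Id-\chi G)\nabla u\cdot\nabla w+e^{i\alpha}(V-\chi W)uw-h^2w\,G\nabla u\cdot\nabla\chi\Big)\,.
\]
By \eqref{eq.chi}, its modulus is at most $C\|\X u\|\big(\|\rho\,\X w\|+h\|w\|\big)$. By Lemma \ref{lem.energy}, Proposition \ref{prop.loc} and \eqref{eq.res}, this is in turn at most
\[
C\big(h^{\frac13}\|u\|+h^{-\frac13}\|g\|\big)h^{-\frac16}\,.
\]
By \eqref{eq.res}, the modulus of the last term in \eqref{eq.duality} is at most
\[
C\|zu+g\|\|\rho w\|\leq C\big(h^{\frac23}\|u\|+\|g\|\big)h^{-\frac12}\,.
\]
Taking the supremum over $\phi$, we obtain
\begin{equation}\label{eq.apriori}
\|u-(\mathscr{P}_h-z)^{-1}g\|\leq C\big(h^{\frac16}\|u\|+h^{-\frac12}\|g\|\big)\,.
\end{equation}
For small $h$, \eqref{eq.apriori} and \eqref{eq.res} imply $\|u\|\leq Ch^{-1}\|g\|$. In particular $\mathscr{M}_h-z$ is injective, hence invertible, since $\mathscr{M}_h$ has compact resolvent. Inserting the bound on $\|u\|$ into \eqref{eq.apriori} gives \eqref{eq.comp}.
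\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor}}\label{sec.proof}
Let $R$ and $N$ be as in the theorem, and let $\delta=\Re(e^{-i\beta}\nu_1)$, so that $0<\delta\leq|\nu_1|$. We choose $K$ so large that
\[
K>\max\left(R,\frac{z_1}{c_0}\right),\qquad\frac1K<\delta\,,\qquad\frac1K<\min_{n\geq1}\big|R-|\nu_n|\big|\,.
\]
Set $D=D(\omega h^{\frac23},Rh)$ and $D_n=D(\mu_n(h),h/K)$. The closed disks $\overline{D_n}$ are pairwise disjoint. They lie inside $D$ for $n\leq N$ and outside $\overline D$ for $n>N$. Moreover, for small $h$,
\begin{equation}\label{eq.disk}
\overline D\subset\Sigma_h\cap\{|z|\leq c_0Kh^{\frac23}\}\,.
\end{equation}
Hence $\overline D\setminus(D_1\cup\dots\cup D_N)$ is contained in $Z_h$. By Proposition \ref{prop.comp}, it contains no eigenvalue of $\mathscr{M}_h$.

\subsubsection{The eigenvalues in the disk}
For $n\leq N$, the circle $\partial D_n$ lies in $Z_h$. Consider the two projections of $L^2(\R^2_+)$ given by
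\[
\Pi_n=\frac{1}{2i\pi}\int_{\partial D_n}(z-\mathscr{M}_h)^{-1}\mathbf 1_U\dd z\,,\qquad
\widehat\Pi_n=\frac{1}{2i\pi}\int_{\partial D_n}(z-\mathscr{P}_h)^{-1}\dd z\,.
\]
The rank of $\Pi_n$ is the total algebraic multiplicity of the spectrum of $\mathscr{M}_h$ in $D_n$. The rank of $\widehat\Pi_n$ is one, by Proposition \ref{prop.model}. From \eqref{eq.comp}, we get
\begin{equation}\label{eq.proj}
\|\Pi_n-\widehat\Pi_n\|\leq Ch^{\frac16}\,.
\end{equation}
Two projections at distance less than $1$ have the same rank, because each is injective on the range of the other. So, for small $h$, the disk $D_n$ contains exactly one eigenvalue $\lambda_n=\lambda_n(\alpha,h)$ of $\mathscr{M}_h$, and it is algebraically simple. Since both resolvents have only a simple pole in $D_n$, we have
\[
(\lambda_n-\mu_n(h))\Pi_n=\frac{1}{2i\pi}\int_{\partial D_n}(z-\mu_n(h))\big[(z-\mathscr{M}_h)^{-1}\mathbf 1_U-(z-\mathscr{P}_h)^{-1}\big]\dd z\,.
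\]
By \eqref{eq.comp}, the right-hand side is $\mathscr{O}(h^{\frac76})$, while $\|\Pi_n\|\geq1$. As $\mathscr{M}_h$ is unitarily equivalent to $\mathscr{L}_{h,\alpha}$, this proves (i).

If $u$ is a normalized eigenfunction of $\mathscr{M}_h$ associated with $\lambda_n$, then \eqref{eq.proj} gives $\|u-\widehat\Pi_nu\|\leq Ch^{\frac16}$. The range of $\widehat\Pi_n$ is spanned by $\psi_n(h^{-\frac12}s)\,a(h^{-\frac23}t)$, and Corollary \ref{cor} follows.

\subsubsection{The edge of the spectrum}
We apply the above with $R=2|\nu_1|$, so that $N=1$. Let $\lambda$ be an eigenvalue of $\mathscr{M}_h$ such that $\Re(e^{-i\beta}\lambda)\leq\Re(e^{-i\beta}\lambda_1)$. Since $\lambda_1\in D$, it follows from \eqref{eq.disk} and \eqref{eq.sector} that $\lambda\in\Sigma_h$ and $|\lambda|\leq|\lambda_1|/c_0\leq Kh^{\frac23}$. But $\lambda\notin Z_h$ by Proposition \ref{prop.comp}, so $\lambda\in D_n$ for some $n\geq1$. Therefore
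\[
0\geq\Re e^{-i\beta}(\lambda-\lambda_1)\geq2h\left((n-1)\delta-\frac1K\right).
\]
Since $1/K<\delta$, this forces $n=1$, and thus $\lambda=\lambda_1$. This proves (ii).\qed

\end{document}
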